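\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\title{Automorphic products of singular weight in signature $(2,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the holomorphic modular forms of singular weight in signature $(2,3)$ whose zeros lie on Heegner divisors, with no restriction on the lattice, the level or the multiplier. Up to conjugation there are exactly nine. In particular, every holomorphic Borcherds product of singular weight on a lattice of signature $(2,3)$ is one of nine explicit theta series. Only two of these occur in earlier classifications. Five have boundary values which are not eta quotients, among them the Siegel modular forms $\theta(Z)-\sqrt N\,\theta(NZ)$ for $N=2,3,5$.
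\end{abstract}

\section{Introduction}

Borcherds' theta lift produces modular forms for orthogonal groups of signature $(2,n)$ which have infinite product expansions and vanish only on Heegner divisors. A non-constant holomorphic form has weight at least $n/2-1$. Products of this singular weight are hyperbolic analogues of the Macdonald identities, and Borcherds asked for their classification (\cite{B95}, section 17, and \cite{B98}, Problem 16.2).

The known classifications restrict the lattice. Scheithauer \cite{S06,S17} treated reflective products of square free level. Dittmann, Hagemeier and Schwagenscheidt \cite{DHS} and Opitz and Schwagenscheidt \cite{OS} treated simple lattices. Sun, Wang and Williams \cite{SWW} found the $27$ products on lattices which split two unimodular hyperbolic planes, two of them in signature $(2,3)$. For arbitrary lattices, Wang and Williams \cite{WW} showed that the zeros are simple and reflective and determined the products for $n\ge21$. Li and Wang \cite{LW} proved finiteness, by an argument which gives no list. In this paper we give the list for $n=3$ without any hypothesis on the lattice.

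Here are the details. A lattice of signature $(2,3)$ which carries a form of singular weight has Witt index $2$. The form is then a Siegel modular form of genus $2$ and weight $1/2$, and Heegner divisors are Humbert surfaces. By a \emph{singular product} we mean a non-zero holomorphic form of weight $1/2$, for a subgroup of finite index in $\Sp_4(\Z)$ and any multiplier, whose zeros lie on Humbert surfaces. We identify forms which differ by a scalar and the action of $\Sp_4(\R)$.

Write $e(x)=e^{2\pi ix}$, $q=e(\tau)$, $Z=\left(\begin{smallmatrix}\tau&z\\z&\omega\end{smallmatrix}\right)$ and $Z[a,b]=a^2\tau+2abz+b^2\omega$. For functions $A,B$ on $\R$ with discrete support put
\[
[A,B]=\sum_{a,b}A(a)B(b)\,e(Z[a,b]),\qquad A\wedge B=[A,B]-[B,A].
\]
Let $\one_t$ and $o$ be the characteristic functions of $\sqrt t\,\Z$ and of the odd integers. Let $\chi=\left(\frac{12}{\cdot}\right)$, and let $\psi_c$ be $c$ on the even and $1$ on the odd integers. We prove the following (cf.\ Theorems \ref{thm:single}, \ref{thm:double} and \ref{thm:exist}).

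\medskip\noindent\textit{There are exactly nine singular products:
\[
\begin{array}{|l|c|c||l|c|c|}\hline
\text{Form}&N&\text{Degree}&\text{Form}&N&\text{Degree}\\\hline\hline
F_1=[o,\one_1]&1&1&F_6=\psi_i\wedge\one_2&2&1\\
F_2=[\chi,\chi]&1&9&F_7=\psi_{1+\sqrt2}\wedge\one_2&2&2\\
F_3=[\chi,\one_1]&1&3&F_8=\one_1\wedge\one_3&3&1\\
F_4=\chi\wedge\one_{12}&3&3&F_9=\one_1\wedge\one_5&5&1\\
F_5=\psi_1\wedge\one_2&2&1&&&\\\hline
\end{array}
\]
Every holomorphic Borcherds product of singular weight on an even lattice of signature $(2,3)$ is one of them.}\medskip

The forms are rational after rescaling $z$ by $\sqrt N$ and $\omega$ by $N$. The columns $N$ and Degree are invariants which we use to tell them apart.

The form $F_1$ is a theta constant, and $F_2$ is the product $D_{1/2}$ of Gritsenko and Nikulin \cite{GN}. These are the two forms in \cite{SWW}. The form $F_3$ is an odd theta function evaluated at a $3$-torsion point; compare Grant's product formulas \cite{Gr}. The other six appear to be new. With $\theta=[\one_1,\one_1]$, a Fourier transform in the second variable turns $F_5,F_8,F_9$ into
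\[
\theta(Z)-\sqrt N\,\theta(NZ),\qquad N=2,3,5 .
\]
For $N=2$ this is a factor of one of Runge's quadrics for the Humbert surface of discriminant $8$ \cite{Ru}. Unlike the twisted denominators of the fake monster algebra, $F_5,\dots,F_9$ have boundary values which are not eta quotients.

As in \cite{WW}, our class of forms is defined by the divisor. It contains all Borcherds lifts, but we do not construct weakly holomorphic input forms for $F_3,\dots,F_9$.

The proof starts from the expansion of a singular product as a sum over a Weyl group, an idea of Borcherds which is also used in \cite{DHS}. We compare these expansions at all cusps of one boundary curve by finite Fourier transforms, and bound the level by the valence formula. In the last section we show that such expansions along one boundary curve already force all zeros to lie on Humbert surfaces.

\section{Theta series of weight $1/2$}

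A \emph{comb} of \emph{class} $t\in\Q_{>0}/\text{squares}$ is a function $\psi$ on $\R$ with support in $M^{-1}\sqrt t\,\Z$ and period $M\sqrt t$ for some integer $M$. Its theta function is $\sum\psi(a)e(a^2\tau+2az)$. We identify an even comb with the modular form $\sum\psi(a)q^{a^2}$. By \cite{SS} every form of weight $1/2$ on a congruence subgroup is a sum of even combs.

Let $y\in\R^2$ be the first column of a matrix in $\SL_2(\R)$ which is proportional to a rational matrix. This matrix transforms $\psi$ into a comb $\psi^y$, which we call $\psi$ \emph{in the frame} $y$. It is defined up to a factor $e(\beta a^2+\gamma)$, which we take to be the same for all combs. Let $D(\lambda y)$ be the Heisenberg operator which multiplies $\psi^y$ by $e(\lambda a)$. The commutator of $D(y)$ and $D(y')$ is $e(\pm\det(y,y')/2)$. The \emph{degree} of a lattice in $\R^2$ is half its covolume. We use the following standard facts on the Weil representation.

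\begin{enumerate}
\item[(C1)] A comb $\psi\ne0$ is an eigenvector of $D(y)$ if and only if $\psi^y$ is supported on a coset of $\Z$. These $y$ form a lattice $\Lambda_\psi$ of integral degree, called the degree of $\psi$. If $\Lambda\subset\Lambda_\psi$ we call $\psi$ a \emph{$\Lambda$-comb}. If $\Lambda$ has degree $E$, its joint eigenspaces have dimension $E$ and are permuted transitively by the $D(u)$.
\item[(C2)] For primitive $y\in\Lambda$ the function $|\psi^y|$ has period $E$, and $\sum_{a\bmod E}|\psi^y(a)|^2$ is independent of $y$. If $y,y'$ is a basis and both eigenvalues are $1$, then in suitable frames
\[
\psi^{ky+y'}(a)=E^{-1/2}\sum_{j\bmod E}\psi^y(j)\,e\big((kj^2+2aj)/2E\big).
\]
\item[(C3)] If $\psi$ is even, the eigenvalues are signs with $\varepsilon(y+y')=(-1)^{\det(y,y')/2}\varepsilon(y)\varepsilon(y')$. We have $\varepsilon(y)=-1$ exactly if $\psi^y$ is supported on $\frac12+\Z$.
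\item[(C4)] Let $\psi$ have norm $1$ and put $p(u)=|\langle D(u)\psi,\psi\rangle|^2$ for $u\in E^{-1}\Lambda/\Lambda$. Then
\[
\sum_up(u)=E,\qquad p(ky/E)=\Big|\sum_{a\bmod E}|\psi^y(a)|^2e(ka/E)\Big|^2 .
\]
We call $\psi^y$ \emph{flat} if $|\psi^y|$ is constant on the whole coset of $\Z$. If $E=2$ and $\psi$ is flat in two classes of $\Lambda/2\Lambda$, then in the third it is supported on a coset of $2\Z$.
\item[(C5)] Combs of one class are Schwartz functions on the finite adeles, and $\psi\mapsto\psi^y(0)$ is a tensor product of even local functionals. If $y'$ is adelically close to $jy$ with $j\in\hat\Z^\times$, then $\psi^{y'}(a)=\lambda\chi_t(j)\psi^y(j^{\pm1}a)$. Here $t$ is the class of $\psi^y$, $\chi_t$ is the character of $\Q(\sqrt t)$, and $\lambda$ does not depend on $\psi$.
\end{enumerate}

For a form $f\neq0$ of weight $1/2$ let $\ord_yf$ be the least exponent of $f^y$. Give the primitive vectors of a lattice of degree $E$ their uniform density. The \emph{mass} of a set $S$ of cusps is
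\[
\frac{12}{E}\int_{y\in S}\ord_yf\,dy .
\]
It does not depend on the lattice. The valence formula says that the total mass is at most $1$, with equality if and only if $f$ has no zeros in $\HH$.

\begin{lemma}\label{lem:theta}
A Siegel modular form of weight $1/2$ can be written as $\sum_x\varphi(x)e(Z[x])$, where $\varphi=\sum_t\varphi_t$ is a finite sum and $\varphi_t$ is an even periodic function on a lattice in $\sqrt t\,\Q^2$.
\end{lemma}
\begin{proof}
By the congruence subgroup property the form has the theta multiplier on a congruence subgroup. Its exponents have the shape $xx^T$ because the weight is singular \cite{Fr}. The \emph{row} $\varphi(\cdot,b)$ is a comb for $b\ne0$, by the theta decomposition of Jacobi forms, and a sum of combs for $b=0$. The Fourier transforms of the rows are the rows of another such form. So the rows and their transforms have exponents in $M^{-1}\Z$ with $M$ independent of $b$. Hence finitely many classes occur, and the rows of each class have a common period. The same holds for the columns.
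\end{proof}

The \emph{index} of $x=(a,b)$, or of $xx^T$, is $b^2$. The row $f=\varphi(\cdot,0)$ is the \emph{boundary value}. The group $\SL_2(\R)\subset\Sp_4(\R)$ acts on all rows simultaneously, so we can view the whole form in any frame. We freely rescale $a$ and $b$.

\section{Expansions at the cusps}

Suppose that $\varphi(0)=0$ and that $f$ has least exponent $1$. Let $\rho$ be the exponent belonging to $(1,0)$. For $x_0=(a_0,b_0)$ with $b_0>0$ put
\[
\sigma(a,b)=\Big(a_0a+\frac{1-a_0^2}{b_0}\,b,\ b_0a-a_0b\Big),\qquad k(a,b)=\frac{(b_0a-a_0b)^2-b^2}{b_0^2}.
\]
The reflection $\sigma$ exchanges $(1,0)$ and $x_0$. It sends $T=xx^T$ to $T+k(x)\alpha$, where $\alpha=x_0x_0^T-\rho$. We call $x_0$ \emph{reflecting} if $k$ is integral on the support of $\varphi$ and
\begin{equation}\label{eq:refl}
\varphi(\sigma x)=-\xi^{k(x)}\varphi(x)
\end{equation}
there, for a root of unity $\xi$. This says that the form is anti-invariant under the reflections in a family of Humbert surfaces $\tr(\alpha Z)\in\beta+\Z$. We call $b_0^2$ the \emph{level}, $a_0/b_0$ the \emph{centre}, and $[(a_0-1)/b_0,(a_0+1)/b_0]$ the \emph{interval} of $x_0$.

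\begin{proposition}\label{prop:weyl}
Let $F$ be a singular product with $f\ne0$. Then $f$ has no zeros in $\HH$. In the situation above there are reflecting vectors, called \emph{simple}, whose reflections generate a group $W$ with the following properties.
\begin{enumerate}
\item[(a)] Every exponent of $F$ is a positive integral multiple of some $w\rho$, $w\in W$.
\item[(b)] For distinct simple $x,x'$ of levels $m,m'$, the number $m+m'-\det(x,x')^2$ is non-positive and lies in $m\Z\cap m'\Z$.
\item[(c)] Each $w\rho$ is obtained from $\rho$ by simple reflections each of which raises the index by a multiple of its level. After two steps $x',x$ the index is $\det(x,x')^2$.
\end{enumerate}
\end{proposition}
\begin{proof}
The surfaces $A\det Z+\tr(BZ)+C=0$ in the divisor have bounded discriminant. So a zero with $\tau,z$ bounded and $\im\omega$ large lies on a surface $z=\lambda\tau+\mu$. No such surface is in the divisor, as $F\to f$ for $\omega\to i\infty$. By Hurwitz's theorem $f$ has no zeros in $\HH$.

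Let $Y=\im Z$. The surfaces with $A\ne0$ avoid a region $\det Y>C_0$. The others lie over a locally finite set of walls in the cone of positive definite $Y$. By \cite{WW}, Theorem 1.2, the zeros are simple and $F$ is anti-invariant under the reflection in each of them. Hence the walls are the mirrors of a discrete reflection group $W$ which permutes the exponents. The zeros over one wall form a family $\tr(\alpha Z)\in\beta+\Z$, and this gives \eqref{eq:refl}.

Over the convex part $\det Y>C_0$ of a chamber $\mathcal C$ we have $\log F=2\pi i\tr(\rho_{\mathcal C}Z)+(\text{periodic})$. Average $\log|F|$ over $\mathrm{Re}\,Z$ and let $Y$ tend to infinity along a generic ray. This shows that $\rho_{\mathcal C}$ is the exponent $T$ which minimizes $\tr(TY)$ on $\mathcal C$. For a wall of $\mathcal C$, with $\alpha$ positive on $\mathcal C$, the argument principle gives $\sigma\rho_{\mathcal C}=\rho_{\mathcal C}+\alpha$.

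Let $T$ be an exponent and $Y_0$ the boundary point with $\tr(TY_0)=0$. No wall ends at $Y_0$, since otherwise the coefficient of $T$ would equal its negative. As the discriminants are bounded, $Y+sY_0$ stays in one chamber $\mathcal C$ for large $s$. So $T=n\rho_{\mathcal C}$, and $n$ is an integer because $\sigma T=T+n\alpha$. This proves (a) and gives a chamber with $\rho_{\mathcal C}=\rho$. We take the $\sigma\rho$ for its walls as simple vectors.

For the invariant form $(xx^T,x'x'^T)=-\det(x,x')^2$ we have $(\alpha,\alpha)=2m$ and $(\alpha,\alpha')=m+m'-\det(x,x')^2$. Walls of a chamber have non-positive inner product. Also $(\alpha,\alpha')/m\in\Z$, because $\alpha'$ is a difference of exponents. This is (b). Part (c) follows from a reduced expression for $w$.
\end{proof}

By (b), if the intervals of some simple vectors cover $\R$, there are no others. By (a) and (c), $F$ is determined by $f$ and the coefficients of the simple vectors. More precisely, if these data agree for two products below level $m$, then the rows of index $m$ differ only at simple vectors.

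From now on we choose coordinates with $f\ne0$ and scale $b$ so that the least positive index is $1$. Let $r=\varphi(\cdot,1)$, and let $\Delta$ be the set of vectors $v$ with $\ord_vf=1$. It represents the zeros of $f$ and has mass $1$. Put $c_v=f^v(1)$. Proposition \ref{prop:weyl} gives, for all $v\in\Delta$:
\begin{enumerate}
\item[(P1)] The exponents of $f^v$ are integers.
\item[(P2)] The support of $r^v$ is the set of centres of level $1$, and $|r^v|=|c_v|$ on it. The squared distance between two of its points is an integer $\ge2$.
\end{enumerate}
Conjugating $F$ by the Heisenberg group, we can apply any $D(u)$ and any scalar of modulus $1$ to $r$ without changing $f$.

Write $f=\sum f_t$ as a sum of combs of distinct classes. A zero $v\in\Delta$ is \emph{cancelling} if some $f_t^v(0)\ne0$. In the next two sections we compare $F$ with forms from Theorem \ref{thm:exist}, whose proof is independent of these sections.

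\section{Boundary values of a single class}

\begin{theorem}\label{thm:single}
There are at most four singular products none of whose boundary values has a cancelling zero.
\end{theorem}

If $f$ has no cancelling zero, then each $f_t/f$ is holomorphic on a compact modular curve. So $f$ is a single comb. We first determine it.

\begin{lemma}\label{lem:f}
Let $f$ be a single comb and $\Lambda=\Lambda_f$. Then one of the following holds, and in each case $f$ is unique up to frame and scalar.
\begin{enumerate}
\item[(a)] $\Lambda$ has degree $1$, and $\Delta$ consists of the $2y$ with $y$ in one class modulo $2$.
\item[(b)] $\Lambda$ has degree $3$, and $\Delta$ consists of the $2y$ with $y$ in one class modulo $2$ and the $y$ in the other two classes which lie on one line modulo $3$.
\item[(c)] $\Lambda$ has degree $3$, $\Delta$ consists of all $2y$, and $f=\chi$.
\end{enumerate}
Here $y$ runs over primitive vectors of $\Lambda$.
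\end{lemma}
\begin{proof}
Let $E$ be the degree. The differences of the support of $f^y$ generate $\Z$. So by (P1) a zero $y$ has order $1$ if $\varepsilon(y)=1$ and order $1/4$ if $\varepsilon(y)=-1$. If $d_+$ and $d_-$ are the densities of these two kinds, then
\[
d_++d_-/4=E/12 .
\]
By (C3), $d_-\in\{1/3,1\}$ for odd $E$ and $d_-\in\{0,2/3\}$ for even $E$. If $d_-=1$ we get (c).

Let $d_-=1/3$. The constant term vanishes on a proportion $(E-1)/8$ of the lines modulo $E$. The values $E=1,3$ give (a) and (b). For a prime $E=p$, by (C2) the $p+1$ constant terms are the constant coefficient of a polynomial with at most $(p+1)/2$ terms and its values at the $p$-th roots of unity. All minors of the Fourier matrix are non-zero by Chebotarev's theorem \cite{SL}. So at most $(p-1)/2$ of the constant terms vanish, which excludes $E=5,7$. For $E=9$ the same formula shows that they do not all vanish.

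Let $E$ be even. If $E=12$, or $E=6$ and $d_-=2/3$, then $f$ has the same divisor as in (c), so its degree is $3$. Next let $E=2p$ with $p=3,5$ and $d_-=0$. The six $2$-adic functionals on a $2$-dimensional space are pairwise non-proportional, so at most one of them kills $f$. Thus $d_+\le\frac16+\frac56\cdot\frac{p-1}{2p+2}<E/12$, a contradiction.

Finally let $E$ be a power of $2$. Then $\ord_yf$ depends only on the image of $y$ in $\mathbb P^1(\Z_2)$. The order functions of the $\eta(g\tau)$ with $g\in\mathrm{GL}_2^+(\Z[1/2])$ span all such locally constant functions over $\Q$. So at a zero $y$ with $\varepsilon(y)=1$, the form $f^y$ is a product of rational powers of functions $\eta(2^i\tau+\beta)$ with $\beta\in\Z[1/2]$. Consequently, for odd $n$, the coefficient of $q^{2^sn}$ in $\log(f^y/q)$ is a rational multiple of a Galois conjugate of the coefficient of $q^{2^s}$.

Now $f^y/q$ is proportional to $1+a_4q^3+O(q^8)$. The coefficient of $q$ vanishes, hence $a_4=0$. Then the coefficients of $q,q^2,q^4$ vanish, so $f^y/q$ is a series in $q^8$. Thus $f^y$ is supported on odd integers, a contradiction. So $d_+=0$ and $E=2$. But then $f$ has the same divisor as in (a), so its degree is $1$.

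In each case the divisor determines $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Suppose first that $f$ is of type (a) or (b). Then $F$ is non-zero at some zero-dimensional cusp, so some $\varphi_t(0)\ne0$ there. The boundary values in all directions at this cusp involve the class $t$, hence no other. So $F$ has a single class. By (P2), $r$ is a comb for the lattice spanned by $\Delta$.

\emph{Type} (a). This lattice has degree $8$ and a basis in $\Delta$, and $|c_v|$ is constant. So the support of $r^v$ has the same number $s$ of points modulo $8$ for all $v$. Fourier inversion gives $s^2\ge8$, and (P2) gives $s\le4$. If $s=3$, a trinomial $1+\beta x^2+\beta'x^k$ with $|\beta|=|\beta'|=1$ vanishes at five eighth roots of unity. But a zero has $\beta x^2=e(\pm1/3)$, which holds for at most two of them. Thus all supports are cosets of $2\Z$, and $r$ is a $\Lambda$-comb by (C4). So $r$ is unique up to conjugation. The intervals of level $1$ cover $\R$, so $F$ is unique.

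\emph{Type} (b). Here $\Delta$ spans $\Lambda$. Let $y_0\in\Delta$ be primitive in $\Lambda$. The support of $r^{y_0}$ has period $3$ and no two points at distance $1$. So $r$ is a comb for the lattice $\Lambda+\Z y_0/3$ of degree $1$, and is unique up to conjugation. At $v=2y$ with $y$ not on the line of $y_0$ modulo $3$, the support of $r^v$ is a coset of $2\Z$. Again the intervals cover $\R$ and $F$ is unique.

\emph{Type} (c). Let the square free integer $t$ be the class of $r^v$. By (P2), $r$ is a $(2/\sqrt t)\Lambda$-comb of degree $E=12/t$. Its support has a constant number $s$ of points per period. Let $X_d$ be the sum of $p(u)$ over the elements of order $d$. Averaging (C4) over all lines gives
\begin{equation}\label{eq:coll}
\frac Es=\sum_{d|E}\frac{X_d}{d\prod_{\ell|d}(1+1/\ell)},\qquad \sum_{d|E}X_d=E,
\end{equation}
with $\ell$ prime. If $d$ is prime to $E/d$, then $\sum_{d'|d}X_{d'}\le d$, by taking a partial trace.

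For $E=2$ there is no solution. For $E=4$ we get $4/s=3/2+X_2/6$, so $X_2=3$ and $r$ has degree $1$.

For $E=6$ we get $6/s=17/12+X_2/4+X_3/6\le2$. If $s=3$, then $X_2=1$, although each of its three terms is $1/9$ or $1$. If $s=4$, then $X_3\ge8/16$, so $X_2=0$ and $X_3=1/2$. Then the two missing points are adjacent in every frame. By (C2) we get a cubic with unimodular coefficients and zeros $1$ and $e(1/6)$. Its third zero is $-1$ or $e(2/3)$, so three points are missing. Thus $E\ne6$.

For $E=12$ we have $s\le6$ by (P2), and
\[
\frac{12}s=\frac{23}{12}+\frac{X_2}4+\frac{X_3}6+\frac{X_4}{12}-\frac{X_{12}}{24}\le3 .
\]
Suppose $s=5$. No support lies in one parity class, since otherwise another would have period $6$. So each support is a translate of $\{0,2,4,6,9\}$ or $\{0,2,4,7,9\}$. Each of the $24$ lines then contributes $16/25$ or $28/25$ to $X_{12}$, which is too much. If $s=4$ or $6$, then $X_2=3$ and $r$ is a $\Lambda$-comb. By \eqref{eq:coll} with $E=3$ it vanishes on exactly one class modulo $3$ in every frame, and this determines it up to conjugation.

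So we may assume that $f$ and $r$ are those of $F_3$ (if $t=1$) or of $F_4$ (if $t=3$). To treat the higher levels we use the following remark.
\begin{enumerate}
\item[($*$)] A non-zero comb which is supported on a coset of $2\Z$ in every frame $v\in\Delta$ is a $\Lambda$-comb. So its support has period $6$. If it has a prescribed missing class in every frame, it is unique up to a scalar and no other class is missing.
\end{enumerate}
By Proposition \ref{prop:weyl}(b), a simple vector of level $m>1$ and centre $u$ satisfies
\begin{equation}\label{eq:int}
i_a:=(u-a)^2-1-1/m\in\Z_{\ge0},\qquad m\,i_a\in\Z
\end{equation}
for every centre $a$ of level $1$.

Let $t=1$. In each frame we may take the centres $a$ to be the integers prime to $6$, and by symmetry $1<u\le3$. From $a=\pm1$ we get $4u\in\Z$ and $(u,m)=(\frac94,\frac{16}9)$, $(\frac52,4)$ or $(\frac{11}4,16)$. The first fails for $a=5$. So the rows of index $4$ of $F$ and $F_3$ differ only at $5,7\bmod12$, and they agree by ($*$). The intervals of levels $1$ and $4$ cover $\R$, so $F=F_3$.

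Let $t=3$. The centres $a$ form $\sqrt{12}\,\Z$. Writing $u=k/\sqrt{48}$, condition \eqref{eq:int} leaves
\[
(k,m)=(\pm8,3),\quad(\pm10,12),\quad(\pm7,48),\qquad k\bmod24 .
\]
These vectors have first coordinates $2,4\bmod6$, then $5,7\bmod12$, then $7,17\bmod24$. If the row of index $3$ is zero, ($*$) applied to the differences of the rows of index $12$ and $48$ gives $F=F_4$.

Otherwise we say that $F$ is of the second kind. By ($*$) the row of index $3$ is unique up to a factor $\kappa$. The intervals of levels $1$ and $3$ cover $\R$, so $\kappa$ determines $F$. By Proposition \ref{prop:weyl}(c) the row of index $12$ is supported on the integers prime to $6$, so it too is unique up to a scalar. Its entry at $1$ does not depend on $\kappa$. Its entry at $5$ arises from $(4,\sqrt3)$ by the reflection for $(2,\sqrt3)$ with $k=3$, so it is proportional to $\kappa^4$. Hence $\kappa^4$ is determined. The translation which multiplies $\varphi$ by $e\big((a^2+b^2-1)/24+ab/\sqrt{48}\big)$ fixes $f$ and $r$ and multiplies $\kappa$ by $-i$. So all products of the second kind are equivalent.

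It remains to see that $F_4$ is of the second kind at another boundary curve. Let $P$ be the lattice of $\one_{12}$, so that $\Lambda_\chi=\sqrt3P$. The two summands of $F_4$ are eigenvectors for the lattices $\sqrt3P\oplus P$ and $P\oplus\sqrt3P$ in $\R^4$. Choose a primitive $y\in P$ with $\varepsilon(y)=-1$, and take the boundary curve in the direction $w=(3\sqrt3\,y,y)$. The eigenvalues of $w$ on the first summand and of $\sqrt3w$ on the second are $(-1)^2=1$. The summands have degree $1$ at all primes other than $3$, and $w\equiv(0,y)$ modulo $3$. So after scaling the first summand has all indices $3j^2$, and the second all indices $j^2$ with $3\nmid j$. The boundary value is a non-zero cusp form and the index $3$ occurs, as required.
\end{proof}

\section{Boundary values with cancelling zeros}

\begin{theorem}\label{thm:double}
A singular product which has a boundary value with a cancelling zero is equivalent to one of $F_5,\dots,F_9$.
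\end{theorem}

\begin{lemma}\label{lem:N}
Let $v$ be a cancelling zero and $N$ the class of $r^v$. Then $N\in\{2,3,5\}$, and the constant terms $\gamma_t$ of the classes of $f^v$ satisfy $\gamma_{Nt}=-\gamma_t$. A vector close to $jv$, $j\in\hat\Z^\times$, is a zero if and only if $\chi_N(j)=1$. After a shift of $a$, the orbit $W\rho$ consists of the vectors
\[
(j,\sqrt Nn),\ \gcd(j,Nn)=1,\qquad(\sqrt Nj,n),\ \gcd(Nj,n)=1 .
\]
The simple ones are the $(\sqrt Nj,1)$ and, for $N=5$, the $(\sqrt5j,2)$ with $j$ odd.
\end{lemma}
\begin{proof}
We have $\gamma_t=\varphi_t(0)$. By periodicity $F$ has exponents in every rational direction, so $W$ is transitive on $\mathbb P^1(\Q)$. A reflection multiplies all classes by some $d$. Evaluating \eqref{eq:refl} at highly divisible $x$ gives $\gamma_{dt}=-\gamma_t$. Let $G$ be the group generated by these $d$. It contains $N$, and $\gamma_{dt}=\epsilon(d)\gamma_t$ for a character $\epsilon$ of $G$ with $\epsilon(N)=-1$.

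By (C5) the constant terms near $jv$ are $\chi_t(j)\gamma_t$, and the exponents there are integers with greatest common divisor $1$. Their constant terms add up to zero if $d\mapsto\chi_d(j)$ differs from $\epsilon$ on $G$. If they add up to zero, we have a cancelling zero in $\Delta$ with the same $N$, which forces $\chi_N(j)=1$. So $\epsilon$ is the only character of $G$ with value $-1$ at $N$. Thus $G=\{1,N\}$.

The image of $W$ in $\mathrm{PGL}_2(\Q_p)$ is bounded. It fixes a vertex of the tree for $p\nmid N$ and an edge for $p\mid N$. So $W$ is conjugate into the group generated by $\Gamma_0(N)$, $\mathrm{diag}(1,-1)$ and the Fricke involution. Transitivity forces $N$ to be prime and $W\rho$ to be the full orbit of this group, which is the stated set.

The squared determinant of two vectors of index less than $N$ is a multiple of $N$. By Proposition \ref{prop:weyl}(c), all vectors in $W\rho$ of positive index less than $N$ are therefore simple. Apply part (b) to $(0,1)$, $(\sqrt N,2)$ and $(\sqrt N,3)$. For $N>4$ it gives $4\mid N-5$. For $N>9$ it gives $9\mid N-10$ and $9\mid N-13$. So $N\in\{2,3,5\}$, and the listed intervals cover $\R$.
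\end{proof}

In particular $f$ is not an eta quotient, since the order of $\eta(g\tau)$ is the same at $y$ and near $jy$. Let $m_N$ be the mass of the cancelling zeros belonging to $N$. Let $\Delta_0$ be the set of the other zeros and $m_0$ its mass.

\begin{lemma}\label{lem:two}
Only one $N$ occurs. We have $f=g-h$, where $g^v$ and $h^v$ have classes $1$ and $N$ at every cancelling zero $v$. Moreover $m_0\le2/(N+1)$.
\end{lemma}
\begin{proof}
Label the $f_t$ by their class relative to that of $r$. At a cancelling zero belonging to $N$ the leading term lies in $f_N$. Suppose that the prime $p$ occurs. Then $\sum_{p|t}f_t$ is non-zero. It has order at least $1$ on $\Delta_0$, and at least $p$ at the cancelling zeros with $N\ne p$. With $m=\sum m_N$ the valence formula gives $m_0+p(m-m_p)\le1=m_0+m$. So $m_p\ge(1-1/p)m$, which cannot hold for two primes.

Now each $f_t+f_{Nt}$ vanishes on all of $\Delta$, so it is a multiple of $f$. This gives $f=g-h$. On $\Delta_0$ we have $\ord g+\ord h\ge N+1$. The valence formula for $g$ and $h$ gives the bound.
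\end{proof}

Let $\Lambda$ be the lattice spanned by the $v/\sqrt N$, for $v$ cancelling, and let $E$ be its degree. Then $r$ and $h$ are $\Lambda$-combs, and $g$ is a $\sqrt N\Lambda$-comb. Call a primitive $y\in\Lambda$ \emph{good} if $g^y(0)^2=h^y(0)^2\ne0$. By Lemma \ref{lem:N} the good vectors are the unit multiples of the $v/\sqrt N$, and half of them are zeros. At a good vector $r$ is flat and $\varepsilon=1$ for $g$ and $h$. If $\pi$ is the density of good vectors, then
\begin{equation}\label{eq:pi}
m_N=\frac{6\pi}{NE},\qquad\text{so}\qquad\pi\ge\frac{EN(N-1)}{6(N+1)} .
\end{equation}
The good vectors meet at least two classes modulo $2$, because they span $\Lambda$. They meet exactly two if $E$ is odd, by (C3), and if $E=2$, by (C4).

\begin{proposition}
If $N=3$ or $5$, then $F$ is equivalent to $F_8$ or $F_9$.
\end{proposition}
\begin{proof}
Suppose $N\nmid E$ and fix the components of $y$ away from $N$. As the line modulo $N$ varies, $h^y(0)$ is constant. Up to sign, $g^y(0)$ runs through $g_0(0)$ and the sums $\mathfrak g^{-1}\sum_jg_0(j)e(kj^2/N)$, where $g_0$ is an even function modulo $N$ and $\mathfrak g$ is a Gauss sum. If all $N+1$ lines were good, summation over $k$ would give a sum of $N$ signs of modulus $\sqrt N$. So at most $N$ lines are good.

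For $N=5$, \eqref{eq:pi} reads $\pi\ge5E/9$. So $E=1$ and $\pi=\frac23\cdot\frac56$. For $N=3$ it reads $\pi\ge E/4$. The bounds $\pi\le2/3$ for $E=3$ and $\pi\le3/4$ for $E=4$ leave $E\le2$, with $\pi=\frac23\cdot\frac34$ if $E=2$. So $m_0=2/(N+1)$ unless $(N,E)=(3,1)$.

There is a lattice $\Lambda_1\supset\Lambda$ of degree $1$ such that $r$ and $h$ are $\Lambda_1$-combs and $g$ is a $\sqrt N\Lambda_1$-comb with the same signs as $h$. This is clear for $E=1$. For $E=2$, equality in Lemma \ref{lem:two} shows that $h$ vanishes at a cusp and that $g$ vanishes at all zeros of $h$. Such a zero $y$ lies in the third class modulo $2$, since every line modulo $4$ in the other two contains good vectors. Then $h^y$ is supported on odd integers, and by (C5) the same holds for $g^{\sqrt3y}$. By (C4) we can take $\Lambda_1=\Lambda+\Z y/2$.

Thus $\Delta_0$ is given by the class of $y\in\Lambda_1$ with $\varepsilon(y)=-1$. There $h$ has order $1/4$, and $g$ has exponents $j^2/4N$ with $j$ odd. By (P1), either $\ord_yf=1/4N$, or $N$ divides all these $j$ and $g$ has degree $1$.

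Suppose that $g$ does not have degree $1$. Then $m_0=1/N$, so $(N,E)=(3,1)$ and $\pi=1/3$. The $2$-adic factor of $g^y(0)/h^y(0)$ is a quotient of the Gauss sums of $j^2$ and $3j^2$. It equals $\pm1$ on one good class modulo $2$ and $\pm i$ on the other. So each line modulo $3$ is good in at most one of these classes, and $\pi=1/3$ requires all four lines. At a cancelling zero this gives $|g(0)+2e(k/3)g(1)|=\sqrt3\,|g(0)|$ for $k=0,1,2$. This contradicts $g(0)g(1)\ne0$.

So $g$ has degree $1$. At a cancelling zero, in a frame whose second vector has $\varepsilon=1$, we get $h=c\one_N$ and $g(j)=c\,e(kj^2/N)$. After a translation of $\tau$ and a conjugation, $f$ and $r$ are those of $\one_1\wedge\one_N$. For $N=3$ this determines $F$. For $N=5$ the difference of the rows of index $4$ is supported on a coset of $2\sqrt5\,\Z$ at every cancelling zero. If non-zero it would be a $\frac12\Lambda$-comb, contradicting (C1). So $F=F_9$.
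\end{proof}

\begin{proposition}
If $N=2$, then $F$ is equivalent to $F_5$, $F_6$ or $F_7$.
\end{proposition}
\begin{proof}
\emph{Step 1: $E\in\{1,2,4\}$.} We have $m_2\ge1/3$ and $\pi\ge E/9$. Write $E=2^sE'$ with $E'$ odd, and fix the components of $y$ at the odd primes. Contract $g$ and $h$ with the corresponding functionals and insert unramified vectors instead. This gives a form $f^\flat$, for a lattice of degree $2^s$, which has the constant terms of $f$ on this slice. It has order at least $1/2$ at the cancelling zeros in the slice. The valence formula for these forms gives $m_2\le1/E'$. If $E'=3$, equality holds and no $f^\flat$ has further zeros, although $m_0=2/3$. So $E'=1$. If $E=8$, then $r$ is flat on at least $11$ of the $12$ lines modulo $8$, so $\sum p(u)\le5$, contradicting (C4).

If $E=4$, again only two classes modulo $2$ are good. Indeed, four unimodular numbers with sum zero cancel in pairs. Applied to the autocorrelations, this shows that a flat vector of length $4$ with flat Fourier transform is proportional to $(1,x,-1,x)$ or $(1,x,1,-x)$. So in the third class $r$ is supported on a coset of $2\Z$.

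\emph{Step 2: the boundary value.} We claim that $f$ is proportional to $\psi_c-c\one_2$ after a translation of $\tau$. Choose a basis $v/\sqrt2,\,y'$ of $\Lambda$, with $v$ cancelling and $y'$ good and in the class with most good lines. Write $g(j)=g^v(j)$ and $h(j)=h^v(\sqrt2j)$. These have periods $2E$ and $E$. Normalize $g(1)=1$, and put $c=g(0)=h(0)$, $u=h(1)$ and $w=g(2)$. The claim is clear for $E=1$.

Since $r$ is flat, $|c_v|$ is the same at all cancelling zeros. So is $|u|$, because by Lemma \ref{lem:N} the row of index $2$ has entries of modulus $|c_v|$ and $|u|$ alternately. Below, $y=kv/\sqrt2+y'$, and the argument of $g^y$ is taken in the frame $\sqrt2y$.

Let $E=2$ and $x=e(k/8)$. By (C2),
\[
g^y(0)=\tfrac12(c+wx^4)+x,\qquad g^y(1)=\tfrac12(c-wx^4),\qquad h^y(0)=(c+ux^2)/\sqrt2 .
\]
The class of $y'$ is given by $x^4=1$. If it contains three good lines, it contains a pair $\pm x$. Then $w=-c$ and $(c\pm u)^2=\pm2$, so $u=\pm ic$.

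Otherwise $\pi\le1/3$ and $m_0\ge1/2$, so $h$ vanishes at a cusp. We have $u\ne0$, since $h$ cannot be supported on $2\Z$ in two classes. So the zeros of $h$ lie in the third class, $x^4=-1$, and $u=\pm ic$. They form two lines $\pm x$, each of mass $1/2$ for $h$. As $g^y(0)$ vanishes on at most one of them, $m_0\ge1/2$ forces $g^y(1)=0$ there. Again $w=-c$. In both cases a translation by $\pm1/8$ proves the claim.

Let $E=4$. At least $11$ of the $24$ lines modulo $16$ are good. So at least six values $x=e(k/16)$, $k$ even, are good. We have
\[
g^y(0)=\frac{c+g(4)+2wx^4+2(1+g(3))x}{\sqrt8},\qquad h^y(0)=\frac{c+h(2)}2+ux^2 .
\]
Suppose $g(3)\ne-1$. For a good pair $\pm x$ we get $c+g(4)+2wx^4=0$ and $h^y(0)^2=\frac12(1+g(3))^2x^2$. This is a quadratic equation in $x^2$. So there are exactly two good pairs, and each of the other two pairs has one good member. If the good pairs had different values of $x^4$, then $g^y(0)$ would be odd in $x$ and all pairs would be good. So they have $x^2=\pm X$, and the two values of $h^y(0)$ have ratio $\pm i$. Then the linear function $h^y(0)$ of $x^2$ vanishes at $iX$ or $-iX$, a contradiction. Thus $g(3)=-1$.

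Now $g^y(1)$ and $g^y(3)$ equal $(c-g(4))/\sqrt8\pm x$, and one of them has modulus $1$ for each good $x$. Hence $g(4)=c$ and $g^y(0)=(c+wx^4)/\sqrt2$. At least three values of $x^2$ are good, including two opposite ones, so $(c+h(2))u=0$.

If $u=0$, the same holds at $y'$, which gives $h(2)=c$. Then $(c\pm w)^2=2c^2$ for both signs, which is impossible. So $h(2)=-c$ and $(c\pm w)^2=\pm2u^2$. It follows that $u=c\,e(l/8)$ and $w=c\,e(l/4)$ with $l$ odd. Translation by $-l/16$ proves the claim.

\emph{Step 3: the first row.} We show that $r$ is a $\Lambda_h$-comb. This is clear for $E=1$ and follows from (C4) for $E=2$. For $E=4$ we have $m_2\le1/2$, so $\Delta_0$ is not empty. Its elements are of the form $2y$ with $y\in\Lambda_h$ and $\varepsilon(y)=-1$, and $r^{2y}$ has class $1$. So $r$ is a comb for the lattice $\Lambda+2\Z y$ of degree $2$. By (P2) the support of $r^{2y}$ is a coset of $2\Z$, and the assertion follows. After a conjugation $F=\psi_c\wedge\one_2$.

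\emph{Step 4: the value of $c$.} The zeros of $f$ in the $\Gamma_0(16)$-class of $\infty$ have mass $1/2$, so there is another one. At the cusps $1/8$, $\pm1/4$, $0$, $1/2$ the constant terms of $(g,h)$ are proportional to
\[
(1,c),\qquad(c\pm i,0),\qquad(c+1,\sqrt2c),\qquad(c-1,\sqrt2c).
\]
Thus $c\in\{\pm1,\pm i,\pm1\pm\sqrt2\}$. Translating $\tau$ and $\omega$ by $1/2$ replaces $c$ by $-c$. Applying $\left(\begin{smallmatrix}1&0\\8&1\end{smallmatrix}\right)$ to both variables replaces $c$ by $1/c$. So we may take $c=1$, $i$ or $1+\sqrt2$.
\end{proof}

This completes the proof of Theorem \ref{thm:double}.

\section{Explicit construction of the nine forms}

\begin{proposition}\label{prop:crit}
Let $F$ be a form of weight $1/2$ with boundary value $f\neq0$. Suppose that $f$ has a set of zeros of mass $1$ such that, in the frame of each, there are reflecting vectors of bounded level whose intervals cover $\R$. Then $F$ is a singular product.
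\end{proposition}
\begin{proof}
Work in the frame of one such zero. Let $\alpha_i$ belong to the reflecting vectors and let $W$ be generated by their reflections. If an exponent $(a,b)$ has $b\ne0$, then $a/b$ lies in one of the intervals. It is not an endpoint, by \eqref{eq:refl}, so the reflection lowers the index. Hence every exponent has the form $n\rho+\sum k_i\alpha_i$ with $n\ge1$ and $k_i\ge0$.

So $\mu(Y)=\min_T\tr(TY)$ equals $\tr(\rho Y)$ on the chamber where all $\tr(\alpha_iY)\ge0$. The $W$-translates of this chamber cover the cone. Across a wall the minimizing exponent changes by some $\alpha\in W\alpha_i$, and $F$ vanishes on a family $\tr(\alpha Z)\in\beta+\Z$.

Restrict $F$ to a curve
\[
\tau\longmapsto\begin{pmatrix}\tau&\lambda\tau+\nu\\\lambda\tau+\nu&\omega+\lambda^2\tau\end{pmatrix}
\]
with $\lambda,\nu$ rational (in rational coordinates). We get a form of weight $1/2$ in $\tau$, and the curve has the same shape in every frame. Let $Y_0$ be the coefficient of $\tau$. The order of the restriction at our zero is at least $\mu(Y_0)$. As $\im\tau$ goes from $0$ to $\infty$, the slope of $\mu$ falls from $1$ to $\mu(Y_0)$. Each wall crossed lowers it by $|\tr(\alpha Y_0)|$ and contributes that many zeros per unit length.

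So the cusp and these Humbert surfaces together contribute at least $\ord f$. Surfaces belonging to different cusps are distinct, because they meet the curve near their cusp when $\im\omega$ is large. By the valence formula, either the restriction vanishes identically or it has no further zeros.

Let $\mathcal D$ be a component of the divisor of $F$ which is not a Humbert surface. Through each of its points passes one curve as above with real $\lambda,\nu$. If $F$ did not vanish identically on it, a nearby rational curve would meet $\mathcal D$ and have a further zero. So $F$ vanishes on it, and the leading term of $f$ must be cancelled by an exponent with $a+\lambda b=\pm1$ and $b\neq0$. Thus $\lambda=\im z/\im\tau$ takes only countably many values on $\mathcal D$. Then $\mathcal D$ is a surface $z=\lambda\tau+\nu$, which contradicts $f\ne0$.
\end{proof}

\begin{theorem}\label{thm:exist}
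The forms $F_1,\dots,F_9$ are pairwise inequivalent singular products.
\end{theorem}
\begin{proof}
For $F_1$ and $F_2$ see \cite{GN}. For the others we apply Proposition \ref{prop:crit}. Below $j,n$ are integers.

\emph{The form $F_3$.} Here $f=2\eta(24\tau)$, and $F_3$ has the same expansion at all cusps up to a scalar. For $a$ prime to $6$ the vector $(a,1)$ is reflecting with $\xi=-\chi(a)$. Indeed $\sigma(j,n)=(aj+(1-a^2)n,\,j-an)$, and $k$ is odd for odd $j$. For $a\equiv\pm5\bmod12$ the vector $(a,2)$ is reflecting with $\xi=1$, since $\sigma$ sends $j$ to $aj\bmod 12$. The intervals cover $\R$.

\emph{The form $F_4$.} Again $f=2\eta(24\tau)$. The map $\tau\mapsto-1/(576\tau)$ fixes both $\chi$ and $\one_{12}$. The function $e\big((a^2+b^2)/24+ab/\sqrt{48}\big)$ is constant on the support. So $F_4$ has the same expansion at all cusps, up to a scalar and the Heisenberg group. It is invariant under $a\mapsto\pm a+\sqrt{12}\,b$. The vectors $(0,1)$, $(7,2\sqrt{12})$ and $(5,\sqrt{12})$ are reflecting with $\xi=1$. The first exchanges the summands, and the other two multiply the argument of $\chi$ by $\pm5$ modulo $12$. Their intervals are $1/\sqrt{12}$ times $[-\sqrt{12},\sqrt{12}]$, $[3,4]$ and $[4,6]$, so their translates cover $\R$.

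\emph{The forms $F_5,\dots,F_9$ at $\infty$.} The vectors $(\sqrt Nj,1)$ are reflecting with $\xi=1$. For $N=5$ so are the $(\sqrt5j,2)$ with $j$ odd. For $j=1$ this reflection is
\[
(j,\sqrt5n)\mapsto(\sqrt5(j-2n),\,2j-5n),\qquad k=j^2-5jn+5n^2 .
\]
The intervals cover $\R$. Put $L=16,12,20$ for $N=2,3,5$. The matrices in $\Gamma_0(L)$ with $\chi_N(d)=1$ multiply both combs by the same scalar. The orbit of $\infty$ under them has mass $1/2$, $1/2$ and $1/3$ respectively.

\emph{The remaining zeros for $N=2$.} For $c=1$ the matrix $\left(\begin{smallmatrix}1&0\\8&1\end{smallmatrix}\right)$ fixes both combs. For $c=1+\sqrt2$ we have $\psi_c=\one_1+\sqrt2\,\one_4$, and $\tau\mapsto-1/(16\tau)$ fixes both combs. In each case we get a second orbit of mass $1/2$ with the same expansion.

For $c=i$ both combs vanish on the $\Gamma_0(16)$-class of one of the cusps $\pm1/4$, which has mass $1/2$. There the support consists of the $(j,n)$ and $\sqrt2(j,n)$ with $j$ odd. The coefficients are a multiple of $\psi_i(n)$ on the first set and constant on the second. For odd $a$ the vector $(a,1)$ is reflecting with $\xi=i$. Indeed, on the first set $\sigma$ changes the parity of $n$ and $k\equiv(-1)^n\bmod4$, while on the second $k\equiv2\bmod4$.

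\emph{The remaining zeros for $N=3,5$.} The $\Gamma_0(4N)$-classes of $1/2$ and of $1/(2N)$ are zeros of mass $1/(N+1)$ each. At the first, after a translation of $\tau$, the coefficients are constant on the $(j,n)$ with $j$ odd and on the $\sqrt N(j,n)$ with $j$ odd. For odd $a$ the vector $(a,1)$ is reflecting with $\xi=-1$.

At the second, after a shift of $a$, the coefficients are $1$ on the $(j,\sqrt Nn)$ and a fixed sign on the $(\sqrt Nj,n)$, where $j+n$ is odd. This function is invariant under $a\mapsto\pm a+2\sqrt Nb$. Consider
\[
(0,1),\ (2,\sqrt3)\quad\text{for }N=3,\qquad(0,1),\ (\sqrt5,2),\ (4,\sqrt5)\quad\text{for }N=5 .
\]
Each of these reflections preserves the support, multiplies $\varphi$ by a constant sign, and has odd $k$ on the support. So these vectors are reflecting. Their intervals cover $[0,\sqrt N]$. For $N=3$ we have now found mass $1$.

For $N=5$, the combs $\one_5$ and $j\mapsto e(j^2/5)$ are fixed by $\tau\mapsto-1/(100\tau)$. The conjugate of this map by a translation by $1/5$ fixes $\one_1$ and $\one_5$. It carries the orbit of $\infty$ to an orbit of cusps with odd denominator, with the same expansion and mass $1/3$. The total mass is again $1$.

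\emph{Inequivalence.} An equivalence commensurates $\Sp_4(\Z)$, so it is proportional to a rational similitude. It therefore preserves the ratio $N$ of the classes in Lemma \ref{lem:theta}. It also preserves the degree of a summand $[A,B]$, which is the product of the degrees of $A$ and $B$ and measures the covolume of its lattice of Heisenberg operators in $\R^4$. By the table in the introduction, only $F_5$ and $F_6$ remain to be separated.

Every Humbert surface is linear in $Z$ in some frame. If $F_5$ vanishes on it, then this frame belongs to a zero of $f$. There all simple reflections exchange the two summands, and hence so does the reflection in the surface. For $F_6$ the reflections found at $\pm1/4$ preserve the summands. So $F_5$ and $F_6$ are inequivalent.
\end{proof}

Theorems \ref{thm:single} and \ref{thm:double} allow at most nine singular products, and Theorem \ref{thm:exist} provides nine. This proves the classification.

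\end{document}
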